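# Context tree selection without mixing and without logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that penalized maximum likelihood over all context trees satisfies an oracle inequality for every process on a finite alphabet $A$, with a penalty equal to a constant times $|A|$ per leaf. Stationarity, mixing and bounds on the depth are not required. The conditional Kullback risk is at most $1+\varepsilon$ times the bias of any tree $\tau$ with transition probabilities bounded below, plus a remainder of order $|A||\tau|/n$. This remainder contains neither $\ln n$ nor $\ln\ln n$. In Hellinger loss no lower bound is needed, all constants are absolute, and the order of the penalty is minimal.

The proof replaces concentration of the context counts by an entropy bound: under any context tree source, the orders of magnitude of the counts have entropy $O(|A||\tau|)$, whatever the sample size. For positive kernels with summable variations, we deduce a logarithm-free oracle inequality in the stationary Kullback loss, again over all trees.

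**Keywords and phrases:** Context trees, penalized maximum likelihood, oracle inequalities, minimal penalty, self-normalized deviations, chains of infinite order.

## 1. Introduction

A context tree model predicts each symbol from a suffix of the past, whose length may depend on that past. Rissanen [16] proposed these models for data compression, where they led to Context Tree Weighting [20]. Their statistical study began with identification: the source has a tree, which is to be recovered. Penalized likelihood does this with the BIC penalty, of order $\ln n$ per parameter [6, 8].

Real sequences seldom come from a small tree, and it is then more useful to ask that the selected tree perform as well as the best one. Lerasle and Garivier [10] developed this oracle approach in Kullback loss. Their inequality relies on concentration of the word counts, which they establish for $\phi$-mixing sources. It applies to trees of logarithmic depth whose nonzero counts exceed $(\ln n)^4$. The penalty has the BIC form, with a constant depending on the unknown mixing coefficients, and the remainder is $\ln n$ times larger than the variance term. They ask whether the dependence assumptions can be weakened, and how large the penalty should be.

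Later results reduce the assumptions but keep a logarithm. Belloni and Oliveira [3] and Oliveira [15] obtain adaptive bounds for transition probabilities, with logarithmic confidence radii. For Markov chains without mixing, Sart [18] proves an oracle inequality in empirical Hellinger loss, and Bensimon, Kontorovich and Wolfer [4] bound a Rényi divergence rate. Both bounds contain a factor $\ln n$. Aubert, Lehéricy and Reynaud-Bouret [2] treat general models and nonstationary data in conditional Kullback loss, with a penalty of order $(\ln n)^2$ per parameter.

The source of these factors is well understood. The number of visits to a context is random, and depends on the symbols emitted from that context. Martingale arguments deal with this by a union bound over its $\log_2 n$ possible orders of magnitude, at a cost of $\ln\ln n$ per context at best [7, 8, 9]. For general predictable sampling rules, the law of the iterated logarithm shows that this cost is real.

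We show that it can be avoided entirely for context trees. Let $\widehat\theta$ be the penalized likelihood estimator, with penalty $c|A||\tau|/n$, among all trees and all transition probabilities bounded below by $\gamma$. Let $K_n$ be the conditional Kullback loss. Theorem 3 states that, for **every** process and every $n$,
$$
\mathbb E K_n(\widehat\theta)\le\inf_{\tau,\theta}\Big\{(1+\varepsilon)\,\mathbb EK_n(\theta)+\frac{4c|A||\tau|}{n}\Big\},
$$
as soon as $c$ exceeds a constant depending only on $\varepsilon$ and $\gamma$. Theorem 4 removes $\gamma$ when the estimation error is measured in Hellinger loss.

Two facts lie behind this. First, the counts of a context tree source satisfy conservation laws, which leave only $O(|A||\tau|)$ bits of uncertainty in their orders of magnitude (Theorem 1). Second, another process can make these orders of magnitude less predictable only by moving away from the source in Kullback divergence. A small fraction of the bias term pays for this (Proposition 2).

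Several ingredients are borrowed. Mixtures of exponential supermartingales go back to Robbins and Siegmund [17]. Martín, Seroussi and Weinberger [11, 12] studied the time reversal of tree sources and related their counts to walks on graphs. The automaton we use is that of Aho and Corasick [1], applied to reversed words. We also use a bound on hitting times due to Norris, Peres and Zhai [14], whose short proof we include.

Section 2 fixes the notation. Section 3 contains the results for arbitrary processes. Section 4 returns to the stationary loss of [10]. All proofs are in the appendix.

## 2. Notation

Let $A$ be a finite alphabet with $m\ge2$ letters. Words are written in time order, and $\emptyset$ is the empty word. A *context tree* is a finite set $\tau$ of words, called leaves, such that every left-infinite sequence has exactly one suffix in $\tau$. The *nodes* of $\tau$ are the suffixes of its leaves, and the proper suffixes are *internal* nodes. A tree with $|\tau|$ leaves has at most $2|\tau|-1$ nodes and depth less than $|\tau|$. There are at most $4^k$ trees with $k$ leaves, so
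$$
\sum_\tau8^{-|\tau|}\le1. \tag{1}
$$
We write $\tau\prec\tau'$ if every leaf of $\tau'$ has a suffix in $\tau$. The coarsest common refinement $\tau\vee\tau'$ has at most $|\tau|+|\tau'|$ leaves. We put $\tau A=\{wa:w\in\tau,\ a\in A\}$.

Let $\Theta(\tau)$ be the set of families $\theta=(\theta(\cdot|w))_{w\in\tau}$ of probability distributions on $A$. Let $\Theta_\gamma(\tau)$ consist of those with all entries at least $\gamma$. For a left-infinite sequence $\omega$ with suffix $w\in\tau$, put $\theta(\cdot|\omega)=\theta(\cdot|w)$. Thus $\Theta(\tau)\subset\Theta(\tau')$ when $\tau\prec\tau'$. We fix an arbitrary left-infinite sequence $\omega_0$, placed before the sample, and define a distribution on $A^n$ by
$$
P_\theta(x_1^n)=\prod_{t=1}^n\theta(x_t|\omega_0x_1^{t-1}).
$$

A *process* is any sequence $X_1,\dots,X_n$ of $A$-valued variables adapted to a filtration $(\mathcal F_t)_{t\ge0}$. Write
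$$
p_t(a)=\mathbb P(X_t=a|\mathcal F_{t-1}),\qquad \theta_t=\theta(\cdot|\omega_0X_1^{t-1}).
$$
If $T(w)$ is the set of times $1\le t\le n$ at which $w$ is a suffix of $\omega_0X_1^{t-1}$, let
$$
N(w)=|T(w)|,\qquad N(wa)=\sum_{t\in T(w)}\mathbf 1_{X_t=a},\qquad M(wa)=\sum_{t\in T(w)}p_t(a),
$$
for $w\in\tau$ and $a\in A$. The empirical kernel on $\tau$ is $\widehat P_\tau(a|w)=N(wa)/N(w)$, taken uniform when $N(w)=0$.

For distributions on $A$, let $K(p,q)=\sum_a p(a)\ln(p(a)/q(a))$ and $h^2(p,q)=\sum_a(\sqrt{p(a)}-\sqrt{q(a)})^2$. Recall that $h^2\le K$. The contrast, the two losses and the penalty are
$$
\ell_n(\theta)=-\frac1n\ln P_\theta(X_1^n),\qquad K_n(\theta)=\frac1n\sum_{t=1}^nK(p_t,\theta_t),\qquad H_n(\theta)=\frac1n\sum_{t=1}^nh^2(p_t,\theta_t),
$$
$$
\operatorname{pen}(\tau)=\frac{c\,m|\tau|}{n}.
$$
For the natural filtration and a fixed $\theta$, $n\,\mathbb EK_n(\theta)$ is the Kullback divergence of the law of $X_1^n$ from $P_\theta$. This is the bias term.

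Finally, $\operatorname{kl}(N,M)=N\ln(N/M)-N+M$, with $\operatorname{kl}(0,M)=M$. Except in Section 4 and Appendix B, $C$ denotes an absolute constant that may change from line to line.

## 3. General approach

### 3.1. The orders of magnitude of the counts

Let $\sigma(0)=0$. For an integer $N\ge1$, let $\sigma(N)$ be its number of binary digits, so that $2^{\sigma(N)-1}\le N<2^{\sigma(N)}$. Put
$$
S_\tau=\big(\sigma(N(y))\big)_{y\in\tau A}.
$$

**Theorem 1.** *For all $n\ge1$, $\omega_0$, $\tau$, $\theta\in\Theta(\tau)$ and $\alpha\in(0,1]$,*
$$
\sum_sP_\theta(S_\tau=s)^\alpha\le(C/\alpha)^{2m|\tau|}.
$$

*Remark 1.* Counting the possible values of $S_\tau$ would give $(2+\log_2n)^{m|\tau|}$. The theorem bounds its Rényi entropies independently of $n$. It does not say that the counts are close to their expectations: the source may be reducible, periodic or arbitrarily slow to mix.

The following consequence takes the place of the typicality result of [10]. Define
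$$
\mathcal D(\tau)=\sum_{y\in\tau A}\operatorname{kl}(N(y),M(y)),\qquad \Lambda=\sum_{t=1}^n\ln\frac{p_t(X_t)}{\theta_t(X_t)}.
$$

**Proposition 2.** *Consider any process. Let $\theta\in\Theta(\tau)$ be such that $P_\theta(X_1^n)>0$ almost surely, and let $\eta\in(0,1]$. There is a random variable $\zeta\ge0$, with $\mathbb P(\zeta>x)\le2e^{-x}$ for all $x>0$, such that almost surely*
$$
\forall\tau'\succ\tau,\qquad \mathcal D(\tau')\le\eta\Lambda+3\zeta+C\ln(e/\eta)\,m|\tau'|.
$$

*Remark 2.* We have $\mathbb E\Lambda=n\,\mathbb EK_n(\theta)$, so the first term is an arbitrarily small fraction of the bias. The statement concerns one sample size. Almost sure statements along the whole sequence $n\to\infty$ do require a term $\ln\ln n$; see [19].

### 3.2. Model selection

Our main result is the following.

**Theorem 3.** *There is an absolute constant $C_\star\ge1$ with the following property. Let $\gamma\in(0,1/m]$, $\varepsilon\in(0,1]$, $L=2+\ln(1/\gamma)$ and*
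$$
c\ge C_\star\frac L\varepsilon\ln\frac L\varepsilon .
$$
*Let $(\widehat\tau,\widehat\theta)$ minimize $\ell_n(\theta)+\operatorname{pen}(\tau)$ over all context trees $\tau$ and all $\theta\in\Theta_\gamma(\tau)$. For every process, every $n\ge1$, every $\tau$, every $\theta\in\Theta_\gamma(\tau)$ and every $x>0$, with probability at least $1-3e^{-x}$,*
$$
K_n(\widehat\theta)+\tfrac12\operatorname{pen}(\widehat\tau)\le(1+\varepsilon)K_n(\theta)+2\operatorname{pen}(\tau)+\frac{C_\star Lx}{\varepsilon n}.
$$
*Consequently,*
$$
\mathbb E\Big[K_n(\widehat\theta)+\tfrac12\operatorname{pen}(\widehat\tau)\Big]\le\inf_{\tau,\ \theta\in\Theta_\gamma(\tau)}\big\{(1+\varepsilon)\,\mathbb EK_n(\theta)+4\operatorname{pen}(\tau)\big\}.
$$

*Remark 3.* The bound $\gamma$ restricts the models, not the process. Replacing an arbitrary $\theta$ by $(1-m\gamma)\theta+\gamma$ increases $K_n(\theta)$ by at most $-\ln(1-m\gamma)$. As in [10], the bias is a deterministic quantity. In [2], by contrast, the comparison parameter may depend on the sample.

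*Remark 4.* If the process has law $P_\theta$ for a fixed positive $\theta\in\Theta(\tau)$, then $2nK_n(\widehat P_\tau)$ converges to a chi-square distribution with $(m-1)|\tau|$ degrees of freedom. The remainder thus has the order of the error made when the tree is known.

For the usual estimator, built on empirical frequencies, no parameter other than $c$ is needed.

**Theorem 4.** *There is an absolute constant $c_\star\ge1$ such that, if $c\ge c_\star$ and $\widehat\tau$ minimizes $\ell_n(\widehat P_\tau)+\operatorname{pen}(\tau)$ over all context trees, then for every process and every $n\ge1$,*
$$
\mathbb E\big[H_n(\widehat P_{\widehat\tau})+\operatorname{pen}(\widehat\tau)\big]\le\inf_{\tau,\ \theta\in\Theta(\tau)}\big\{39\,\mathbb EK_n(\theta)+6\operatorname{pen}(\tau)\big\}.
$$

*Remark 5.* In both theorems, comparison with the tree $\{\emptyset\}$ gives $|\widehat\tau|\le1+n\ln m/(cm)$. The criterion is additive over the leaves and unvisited nodes are never split. The estimators can therefore be computed by the usual bottom-up pruning [6].

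### 3.3. Minimal penalty

The slope heuristic [5, 10] locates the penalty below which the selected model becomes huge. Theorem 4 bounds this threshold from above for all processes. The next result shows that its order is correct, uniformly over alphabets.

**Proposition 5.** *Let the $X_t$ be independent and uniform on $A$, with their natural filtration, and let $\widehat\tau$ minimize $\ell_n(\widehat P_\tau)+\operatorname{pen}(\tau)$.*

1. *If $c\ge c_\star$, then $\mathbb E|\widehat\tau|\le6$ and $\mathbb EH_n(\widehat P_{\widehat\tau})\le6cm/n$ for all $n$.*
2. *If $0<c\le1/25$ and $n=\lfloor m^{k+1}/4\rfloor$ with $k$ large, then $\mathbb E|\widehat\tau|\ge n/(Cm)$ and $\mathbb EH_n(\widehat P_{\widehat\tau})\ge1/(40m)$.*

## 4. Application to stationary chains

Let $(X_t)_{t\in\mathbb Z}$ be stationary with law $\mu$ and transition kernel $P$, and let $\mathcal F_t=\sigma(X_{-\infty}^t)$. Only $X_1^n$ is observed. Write $\mu(w)$ for the probability of a word and $P_\tau(a|w)=\mu(wa)/\mu(w)$. The loss used in [10] is
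$$
K_\mu(P,\theta)=\int K\big(P(\cdot|\omega),\theta(\cdot|\omega)\big)\,d\mu(\omega).
$$
We define $H_\mu$ in the same way from $h^2$.

These losses involve pasts that may not have been observed, so some assumption is now needed. If $\mu$ is a mixture of two i.i.d. laws, for instance, the sample shows only one of them. Let $v_k$ be the supremum of $|\ln P(a|\omega)-\ln P(a|\omega')|$ over all $a$ and all pasts that share their last $k$ symbols. We assume
$$
\inf_{a,\omega}P(a|\omega)\ge\gamma>0,\qquad V:=\sum_{k\ge0}v_k<\infty. \tag{SV}
$$
In this section and in Appendix B, $C$ depends only on $\gamma$ and $V$, and $n\ge2$.

**Proposition 6.** *Under* (SV)*, there is a random variable $Z\ge0$ with $\mathbb EZ\le C$ such that, almost surely, for all trees $\tau$ and all $f:\tau\to[0,2]$,*
$$
\sum_{w\in\tau}\mu(w)f(w)\le\frac Cn\Big(\sum_{w\in\tau}N(w)f(w)+|\tau|+Z\Big).
$$

**Theorem 7.** *Under* (SV)*, the estimator of Theorem 3 with $\varepsilon=1$ satisfies*
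$$
\mathbb EK_\mu(P,\widehat\theta)\le C\inf_\tau\big\{K_\mu(P,P_\tau)+\operatorname{pen}(\tau)\big\}.
$$
*The same bound holds for $\mathbb EH_\mu(P,\widehat P_{\widehat\tau})$, where $\widehat\tau$ is the estimator of Theorem 4.*

*Remark 6.* The selection and the infimum range over all trees, with no threshold on the counts, and the penalty does not depend on $V$. Condition (SV) is not comparable with the mixing conditions of [10]. It does cover the examples derived there from continuity rates, namely kernels bounded below with exponentially decreasing variations, and it allows much slower decay. If $v_k=O(m^{-\beta k/2})$, taking $\tau=A^k$ gives the rate $n^{-\beta/(1+\beta)}$, without logarithm and without knowledge of $\beta$.

## 5. Conclusion

A constant penalty per parameter is enough to select a context tree, for any process, and no smaller order works. Dependence assumptions are needed only to pass from the pasts that were observed to the stationary distribution.

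We have not optimized the constants. In particular, Proposition 5 determines the order of the minimal penalty but not its value, and it does not decide whether twice this value is optimal, as the slope heuristic would predict.

## Appendix A. Proofs in the general case

### A.1. Proof of Theorem 1

Lemma 10 below proves the corresponding bound for a Markov chain with $d$ transitions. It cannot be applied directly, because the smallest state space on which a tree source is Markov can have size of order $|\tau|^2$. We show that $O(|\tau|)$ states suffice when the sample is read backwards.

**Step 1: the backward walk.** Let
$$
U=\{\emptyset\}\cup\{va:\ v\text{ an internal node of }\tau,\ a\in A\}.
$$
This set is closed under taking suffixes, and $|U|\le2|\tau|-1$. Every word of $\tau A$ has the form $bu$ with $b\in A$ and $u\in U$. For a word $y$, let $\psi(y)$ be its longest prefix in $U$. These properties give
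$$
\psi(by)=\psi(b\psi(y)),
$$
and show that a word of $\tau A$ is a prefix of $by$ if and only if it is a prefix of $b\psi(y)$.

Consider the graph on $U$ with an edge $(u,b)$ from $u$ to $\psi(bu)$ for each $u\in U$ and $b\in A$. Reading $x_n,\dots,x_1$ from the vertex $u_{n+1}=\emptyset$ defines a walk through the vertices $u_s=\psi(x_s^n)$. Distinct words give distinct walks.

**Step 2: the likelihood.** Give the weight $\theta(a|w)$ to each word $wa\in\tau A$. Let $W(y)$ be the product of the weights of the words of $\tau A$ that are prefixes of $y$. By Step 1, $W(by)=W(b\psi(y))$.

For a past $\omega$, consider the occurrences in $\omega y$ of words of $\tau A$ that start in $\omega$ and end in $y$. Let $B(\omega,y)$ be the product of their weights. The part of such an occurrence lying in $y$ is a proper suffix of a word of $\tau A$, hence belongs to $U$. So the list of these occurrences depends on $y$ only through $\psi(y)$, and $B(\omega,y)=B(\omega,\psi(y))$.

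Exactly one word of $\tau A$ ends at each position. Sorting the occurrences by their starting position gives
$$
P_\theta(x_1^n)=B(\omega_0,u_1)\prod_{s=1}^nW(x_su_{s+1}). \tag{2}
$$
Now consider the occurrences in $\omega bu$ that cover the displayed letter $b$. Sorting them first by their start and then by their end gives
$$
B(\omega,bu)\,W(bu)=\theta(b|\omega)\,B(\omega b,u). \tag{3}
$$

**Step 3: normalization.** Let $\omega_j$ be the random past obtained by extending $\omega_0$ by $j$ symbols drawn according to $\theta$. Put $\rho=n/(n+1)$ and
$$
F(u)=\sum_{j\ge0}\rho^j\,\mathbb EB(\omega_j,u).
$$
Then $F(\emptyset)=n+1$, and (3) yields
$$
\rho\sum_{b\in A}W(bu)F(\psi(bu))+B(\omega_0,u)=F(u). \tag{4}
$$
When $F(u)>0$, define
$$
R_{(u,b)}=\frac{\rho\,W(bu)F(\psi(bu))}{F(u)},\qquad \kappa(u)=\frac{B(\omega_0,u)}{F(u)}.
$$
When $F(u)=0$, set these numbers to zero. By (4), $\sum_bR_{(u,b)}+\kappa(u)\le1$.

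If $P_\theta(x_1^n)>0$, then (2) and (4) show successively that $F(u_1),\dots,F(u_{n+1})$ are positive. The product along the walk telescopes:
$$
\kappa(u_1)\prod_{s=1}^nR_{(u_{s+1},x_s)}=\frac{\rho^nP_\theta(x_1^n)}{n+1}\ge\frac{P_\theta(x_1^n)}{e(n+1)}. \tag{5}
$$

**Step 4: conclusion.** Fix $u\in U$ and add to the graph an edge $f_0$ from $u$ to $\emptyset$, of weight $\kappa(u)$. The graph has $d=m|U|+1\le2m|\tau|$ edges. Let $S'$ be the vector of values of $\sigma$ at the edge counts of the walk. By (5) and Lemma 10,
$$
\sum_{s'}P_\theta(u_1=u,\ S'=s')^\alpha\le e\,(C/\alpha)^{2m|\tau|}.
$$
For $y\in\tau A$, the count $N(y)$ is the sum of two terms. The first counts the occurrences starting in $\omega_0$, and is determined by $u_1$. The second is the sum of the counts of the edges $(u',b)$ such that $y$ is a prefix of $bu'$. Hence $(u_1,S')$ determines $N(y)$ within a factor $2$, and leaves at most two values for $\sigma(N(y))$.

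Using $(\sum_ia_i)^\alpha\le\sum_ia_i^\alpha$, we obtain
$$
\sum_sP_\theta(S_\tau=s)^\alpha\le2^{m|\tau|}\,|U|\,e\,(C/\alpha)^{2m|\tau|}.
$$
The theorem follows after increasing $C$. ∎

### A.2. Proof of Proposition 2

We will use the change of measure
$$
\mathbb E\big[g(X_1^n)e^{-\Lambda}\big]\le\sum_{x_1^n}g(x_1^n)P_\theta(x_1^n),\qquad g\ge0. \tag{6}
$$
It holds because, by successive conditioning, $\mathbb E\prod_t\big(\mathbf 1_{X_t=x_t}/p_t(x_t)\big)\le1$ for each $x_1^n$.

**Step 1: known orders of magnitude.** Fix $\tau'\succ\tau$. For $\lambda\in\mathbb R^{\tau'A}$, let
$$
\mathcal E_\lambda=\exp\sum_{y\in\tau'A}\big(\lambda_yN(y)-(e^{\lambda_y}-1)M(y)\big).
$$
The context at time $t$ is $\mathcal F_{t-1}$-measurable and $1+u\le e^u$, so $\mathbb E\mathcal E_\lambda\le1$.

Given $s\in\mathbb N^{\tau'A}$ and $z\in\mathbb Z^{\tau'A}$, put $\lambda_y(s,z)=z_y2^{-s_y/2}$ if $s_y\ge1$, and $\lambda_y(s,z)=-1$ otherwise. Define
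$$
Z_{\tau',s}=9^{-m|\tau'|}\sum_ze^{-\|z\|_1/4}\,\mathcal E_{\lambda(s,z)}.
$$
Since $\sum_{i\in\mathbb Z}e^{-|i|/4}\le9$, we have $\mathbb EZ_{\tau',s}\le1$.

On $\{S_{\tau'}=s\}$ we bound $Z_{\tau',s}$ below by one term, choosing $z$ coordinate by coordinate. Drop $y$ from the notation.

If $N=0$, take $z=0$. The contribution to the exponent is $(1-e^{-1})M\ge\operatorname{kl}(N,M)/2$.

If $N\ge1$, then $M>0$ almost surely. Put $\lambda^*=\ln(N/M)$ and $z=\lfloor2^{s/2}\lambda^*\rfloor$, so that $\lambda=\lambda^*-\delta$ with $0\le\delta\le N^{-1/2}$. With $\varphi(u)=u-1+e^{-u}$,
$$
\lambda N-(e^\lambda-1)M=\operatorname{kl}(N,M)-N\varphi(\delta)\ge\operatorname{kl}(N,M)-\tfrac12.
$$
Put $r=\sqrt N|\lambda^*|$. By Lemma 8,
$$
\operatorname{kl}(N,M)=N\varphi(\lambda^*)\ge\frac{r^2}{2+r}\ge r-2.
$$
Therefore $|z|\le1+\sqrt2\,r\le4+2\operatorname{kl}(N,M)$.

Summing over the coordinates and using $\frac32+\ln9\le4$, we get
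$$
\mathcal D(\tau')\le2\ln Z_{\tau',s}+8m|\tau'|\qquad\text{on }\{S_{\tau'}=s\}. \tag{7}
$$

**Step 2: averaging over the orders of magnitude.** Let $\alpha=\eta/(2+\eta)$, $q_{\tau'}(s)=P_\theta(S_{\tau'}=s)$ and
$$
b_{\tau'}=\ln\Big(8^{|\tau'|}\sum_sq_{\tau'}(s)^\alpha\Big).
$$
Since $\theta\in\Theta(\tau')$, Theorem 1 gives $0\le b_{\tau'}\le C\ln(e/\eta)\,m|\tau'|$. Define $\zeta_1$ and $\zeta_2$ by
$$
e^{\zeta_1}=\sum_{\tau'\succ\tau}e^{-b_{\tau'}}\sum_sq_{\tau'}(s)^\alpha Z_{\tau',s},\qquad e^{\zeta_2}=e^{-\Lambda}\sum_{\tau'\succ\tau}e^{-b_{\tau'}}q_{\tau'}(S_{\tau'})^{\alpha-1}.
$$
By (1) and (6), both have expectation at most $1$. So $\zeta=\max(0,\zeta_1,\zeta_2)$ has the required tail.

For any $\tau'\succ\tau$, put $I=-\ln q_{\tau'}(S_{\tau'})$. Keeping one term in each sum gives
$$
\ln Z_{\tau',S_{\tau'}}\le\zeta+b_{\tau'}+\alpha I,\qquad(1-\alpha)I\le\zeta+b_{\tau'}+\Lambda.
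$$
As $2\alpha/(1-\alpha)=\eta\le1$, (7) yields $\mathcal D(\tau')\le\eta\Lambda+3\zeta+3b_{\tau'}+8m|\tau'|$. ∎

### A.3. Proof of Theorem 3

Fix $\tau$ and $\theta\in\Theta_\gamma(\tau)$, and let $\tau'=\tau\vee\widehat\tau$. For $y=wa\in\tau'A$, put $g(y)=\ln(\widehat\theta(a|w)/\theta(a|w))$, so that $|g|\le L$. Sums below are over $\tau'A$. We have
$$
n\big(K_n(\theta)-K_n(\widehat\theta)\big)=\sum Mg,\qquad n\big(\ell_n(\theta)-\ell_n(\widehat\theta)\big)=\sum Ng.
$$
The definition of the estimator therefore gives
$$
K_n(\widehat\theta)+\operatorname{pen}(\widehat\tau)\le K_n(\theta)+\operatorname{pen}(\tau)+\frac1n\sum(N-M)g. \tag{8}
$$

Let $\delta=\varepsilon/7$ and $\beta=\delta/(2L)$. For every real $\lambda$, $\lambda N-(e^\lambda-1)M\le\operatorname{kl}(N,M)$. Take $\lambda=\beta g$ and use $e^u\le1+u+u^2$ for $u\le1$. This gives
$$
\sum(N-M)g\le\beta^{-1}\mathcal D(\tau')+\beta\sum Mg^2.
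$$
Writing $\ln(\widehat\theta_t/\theta_t)=\ln(p_t/\theta_t)-\ln(p_t/\widehat\theta_t)$ and applying Lemma 8, we find $\sum Mg^2\le2Ln(K_n(\theta)+K_n(\widehat\theta))$. Hence
$$
\frac1n\sum(N-M)g\le\frac{2L}{\delta n}\mathcal D(\tau')+\delta\big(K_n(\theta)+K_n(\widehat\theta)\big). \tag{9}
$$

Each term $Y_t=\ln(p_t(X_t)/\theta_t(X_t))$ of $\Lambda$ is at most $L$. The same exponential bound and Lemma 8 give
$$
\mathbb E[e^{Y_t/L}|\mathcal F_{t-1}]\le1+2K(p_t,\theta_t)/L.
$$
Thus $\Lambda\le2nK_n(\theta)+L\zeta'$, where $\zeta'\ge0$ and $\mathbb P(\zeta'>x)\le e^{-x}$.

Apply Proposition 2 with $\eta=\delta^2/L$, and put $\bar\zeta=\max(\zeta,\zeta')$. Then (8) and (9) give
$$
(1-\delta)K_n(\widehat\theta)+\operatorname{pen}(\widehat\tau)\le(1+5\delta)K_n(\theta)+\operatorname{pen}(\tau)+\frac{c_0m(|\tau|+|\widehat\tau|)}n+\frac{8L\bar\zeta}{\delta n},
$$
where $c_0=C(L/\varepsilon)\ln(L/\varepsilon)$. For $C_\star$ large enough, $c\ge2c_0$, so the third term on the right is at most $\frac12(\operatorname{pen}(\tau)+\operatorname{pen}(\widehat\tau))$.

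Divide by $1-\delta\ge6/7$ and note that $(1+5\delta)/(1-\delta)\le1+\varepsilon$. Since $\mathbb P(\bar\zeta>x)\le3e^{-x}$, the first assertion follows. The second follows from $\mathbb E\bar\zeta\le3$ and $3C_\star L/(\varepsilon n)\le2\operatorname{pen}(\tau)$. ∎

### A.4. Proof of Theorem 4

Fix $\theta\in\Theta(\tau)$ with $\mathbb EK_n(\theta)<\infty$, so that $P_\theta(X_1^n)>0$ almost surely. For $\tau'\succ\tau$, let $\Delta(\tau')=\ell_n(\theta)-\ell_n(\widehat P_{\tau'})$.

For the process with law $P_\theta$ and its natural filtration, $\Lambda=0$ and $\mathcal D(\tau')=n\Delta(\tau')$. Apply Proposition 2 to that process with $\eta=1$. There is an absolute constant $C_1$ such that the function of the sample
$$
G=\sup_{\tau'\succ\tau}\big(n\Delta(\tau')-C_1m|\tau'|\big)_+
$$
satisfies $G\le3\zeta$ under $P_\theta$. In particular, $e^{G/6}$ has $P_\theta$-expectation at most $3$. For the actual process, (6) and Jensen's inequality now give
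$$
\mathbb EG\le6n\,\mathbb EK_n(\theta)+6\ln3. \tag{10}
$$

Let $d^2(\theta,\theta')=n^{-1}\sum_th^2(\theta_t,\theta'_t)$ and $\tau'=\tau\vee\widehat\tau$. For every $\theta'\in\Theta(\tau')$,
$$
d^2(\widehat P_{\tau'},\theta')\le\frac1n\sum_{w\in\tau'}N(w)K\big(\widehat P_{\tau'}(\cdot|w),\theta'(\cdot|w)\big)=\ell_n(\theta')-\ell_n(\widehat P_{\tau'}).
$$
The right side equals $\Delta(\tau')$ for $\theta'=\theta$. For $\theta'=\widehat P_{\widehat\tau}$, it is at most $\Delta(\tau')+\operatorname{pen}(\tau)-\operatorname{pen}(\widehat\tau)$, by the definition of $\widehat\tau$. The triangle inequality and $H_n\le K_n$ give
$$
\tfrac13H_n(\widehat P_{\widehat\tau})+\operatorname{pen}(\widehat\tau)\le K_n(\theta)+\operatorname{pen}(\tau)+2\Delta(\tau').
$$
If $c\ge4C_1$, then $2\Delta(\tau')\le2G/n+\frac12(\operatorname{pen}(\tau)+\operatorname{pen}(\widehat\tau))$. If also $c\ge14$, then $12\ln3/n\le\frac12\operatorname{pen}(\tau)$. Taking expectations and using (10) concludes the proof. ∎

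### A.5. Proof of Proposition 5

The first assertion is Theorem 4, applied with $\tau=\{\emptyset\}$ and $\theta$ uniform.

For the second, consider the tree $A^k$. An empirical distribution of $N$ observations has entropy at most $\ln N$. By Jensen's inequality,
$$
\ell_n(\widehat P_{A^k})\le\frac1n\sum_wN(w)\ln N(w)\le\ln\Big(\frac1n\sum_wN(w)^2\Big).
$$
If $t<t'$ and $t'>k$, the contexts at times $t$ and $t'$ coincide with probability $m^{-k}$. Indeed, each symbol of the second must repeat an earlier symbol. Hence $\mathbb E\sum_wN(w)^2\le n+k^2+n^2m^{-k}$, and as $k\to\infty$,
$$
\mathbb E\ell_n(\widehat P_{A^k})\le\ln(1+m/4)+o(1)\le\ln(3m/4)+o(1).
$$
Since $\operatorname{pen}(A^k)=4c+o(1)$, the quantity $\Delta(\widehat\tau)=\ln m-\ell_n(\widehat P_{\widehat\tau})$ satisfies
$$
\mathbb E\Delta(\widehat\tau)\ge\ln(4/3)-4c-o(1)\ge1/10
$$
for large $k$. On the other hand, $n\Delta(\widehat\tau)\le C_1m|\widehat\tau|+G$, with $\mathbb EG\le6\ln3$ by (10). Also $\Delta(\widehat\tau)\le4mH_n(\widehat P_{\widehat\tau})$ by Lemma 8. Both lower bounds follow. ∎

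## Appendix B. Proofs in the stationary case

### B.1. Proof of Proposition 6

We bound the total probability of the leaves that occur much less often than expected. Each such deficit is attributed to the first prefix of the leaf at which it appears.

Let $\lambda=1-\gamma$, so that $\mu(yz)\le\lambda^{|z|}\mu(y)$ for all words $y,z$. Put $n'=\lfloor n/2\rfloor$, $b=e^{-V}/2$ and $\epsilon_i=(i+2)^{-2}$. Note that $\prod_{i\ge0}(1-\epsilon_i)=1/2$.

Let $\widetilde N(y)$ be the number of occurrences of $y$ in $(X_t)_{t\in\mathbb Z}$ that start in $[1,n']$, with $\widetilde N(\emptyset)=n'$. For a word $u$ and a letter $a$, let
$$
\widetilde M(ua)=\sum_{s=1}^{n'}\mathbf 1\{X_s^{s+|u|-1}=u\}\,P(a|X_{-\infty}^{s+|u|-1}).
$$
Since $\mu(ua)/\mu(u)$ is an average of $P(a|\omega)$ over pasts ending with $u$,
$$
\widetilde M(ua)\ge e^{-v_{|u|}}\frac{\mu(ua)}{\mu(u)}\widetilde N(u). \tag{11}
$$

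**Step 1: critical words.** Call $w$ *bad* if $\widetilde N(w)<bn'\mu(w)$. Call a nonempty word $y$ *$i$-critical* if
$$
\widetilde N(y)<(1-\epsilon_i)\widetilde M(y)\qquad\text{and}\qquad\widetilde M(y)\ge bn'\mu(y).
$$
We claim that every bad word can be written $w=yz$, where $y$ is $|z|$-critical.

Examine the nonempty prefixes $y$ of $w$ in order of increasing length, and test whether $\widetilde N(y)\ge(1-\epsilon_{|w|-|y|})\widetilde M(y)$. If every test succeeds, iterating (11) shows that $w$ is not bad. Otherwise, the same iteration gives $\widetilde M(y)\ge bn'\mu(y)$ at the first failure. This proves the claim.

**Step 2: sets of critical words.** Let $S$ be a finite nonempty set of nonempty words, none of which is a suffix of another. At most one word of $S$ ends at any given time. Successive conditioning therefore shows that
$$
\mathcal E_i(S)=\prod_{y\in S}(1-\epsilon_i)^{\widetilde N(y)}e^{\epsilon_i\widetilde M(y)}
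$$
has expectation at most $1$. If all words of $S$ are $i$-critical, the inequality $\epsilon+(1-\epsilon)\ln(1-\epsilon)\ge\epsilon^2/2$ gives
$$
\ln\mathcal E_i(S)\ge\tfrac12\epsilon_i^2\,bn'\sum_{y\in S}\mu(y).
$$

Let $\|S\|$ be the number of distinct suffixes of the words of $S$. These suffixes form a rooted tree with leaf set $S$, which can be described with $m$ bits per node. So at most $2^{mj}$ sets have $\|S\|=j$, and
$$
\zeta_i=\Big(\ln\sum_S2^{-(m+1)\|S\|}\mathcal E_i(S)\Big)_+
$$
satisfies $\mathbb P(\zeta_i>x)\le e^{-x}$. Since $m\le1/\gamma$, every such set of $i$-critical words satisfies
$$
n\sum_{y\in S}\mu(y)\le C(i+2)^4(\|S\|+\zeta_i). \tag{12}
$$

**Step 3: summation over $i$.** Fix $\tau$, and let $k\le2|\tau|$ be its number of nodes. Let $c_i(y)$ be the number of words $z\in A^i$ such that $yz$ is a node. Then $\sum_yc_i(y)\le k$, and $c_i(y')\ge c_i(y)$ whenever $y'$ is a suffix of $y$. Therefore
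$$
\|S\|\le k/r\qquad\text{if }c_i\ge r\text{ on }S. \tag{13}
$$

Let $S_i$ be the set of $i$-critical words with $c_i\ge1$ that have no $i$-critical proper suffix. By Step 1, each bad leaf has as a suffix a node $yz$ with $y\in S_i$ and $z\in A^i$, for some $i$. The leaves having a given node as a suffix have the same total probability as that node. Hence
$$
\sum_{w\in\tau\text{ bad}}\mu(w)\le\sum_{i\ge0}\ \sum_{y\in S_i}\mu(y)\min\big(1,\lambda^ic_i(y)\big). \tag{14}
$$

Split $S_i$ into two parts. By (12) and (13), the words with $c_i<\lambda^{-i/2}$ contribute to $n$ times the inner sum at most
$$
C(i+2)^4\lambda^{i/2}(k+\zeta_i).
$$
The words with $c_i\ge\lambda^{-i/2}$ exist only if $\lambda^{i/2}k\ge1$. They contribute at most
$$
C(i+2)^4(\lambda^{i/2}k+\zeta_i)\le C(i+2)^4\big(\lambda^{i/2}k+\lambda^{i/4}\sqrt k\,\zeta_i\big).
$$
Both bounds are at most $C(i+2)^4\lambda^{i/4}(k+\zeta_i^2)$. Thus (14) gives
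$$
n\sum_{w\in\tau\text{ bad}}\mu(w)\le C(|\tau|+Z),\qquad Z=\sum_{i\ge0}(i+2)^4\lambda^{i/4}\zeta_i^2.
$$
The variable $Z$ does not depend on $\tau$, and $\mathbb EZ\le C$.

Finally, a leaf with $|w|>n/2$ has $n\mu(w)\le n\lambda^{n/2}\le C$. A leaf with $|w|\le n/2$ that is not bad has $N(w)\ge\widetilde N(w)\ge bn\mu(w)/3$. Adding the contributions of the three kinds of leaves proves the proposition. ∎

### B.2. Proof of Theorem 7

Fix $\tau$ and let $\theta=P_\tau$, which belongs to $\Theta_\gamma(\tau)$. For $t\ge|\tau|$, the context at time $t$ does not involve $\omega_0$. So
$$
\mathbb EK_n(\theta)\le K_\mu(P,P_\tau)+\frac{|\tau|\ln(1/\gamma)}n.
$$
Let $(\widehat\tau,\widetilde\theta)$ denote either estimator. By Theorem 3 or Theorem 4,
$$
\mathbb E\big[H_n(\widetilde\theta)+\operatorname{pen}(\widehat\tau)\big]\le C\big(K_\mu(P,P_\tau)+\operatorname{pen}(\tau)\big).
$$
Apply Proposition 6 on $\tau\vee\widehat\tau$, with $f(w)=h^2(\theta(\cdot|w),\widetilde\theta(\cdot|w))$. Two uses of the triangle inequality give
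$$
H_\mu(P,\widetilde\theta)\le2K_\mu(P,P_\tau)+C\Big(K_n(\theta)+H_n(\widetilde\theta)+\frac{|\tau|+|\widehat\tau|+Z}n\Big).
$$
Taking expectations proves the bound in Hellinger loss for both estimators. For the first one, $K_\mu(P,\widehat\theta)\le4H_\mu(P,\widehat\theta)/\gamma$ by Lemma 8. ∎

## Appendix C. Technical tools

### C.1. Elementary inequalities

Inequalities of the following type are classical; see [13].

**Lemma 8.** *The function $\varphi(u)=u-1+e^{-u}$ satisfies $\varphi(u)\ge u^2/(2+u_+)$ on $\mathbb R$. If $p,q$ are distributions on $A$ and $q\ge\gamma$, then*
$$
\sum_ap(a)\ln^2\frac{p(a)}{q(a)}\le\Big(2+\ln\frac1\gamma\Big)K(p,q),\qquad K(p,q)\le\frac4\gamma h^2(p,q).
$$

*Proof.* For $u\le0$, $\varphi(u)\ge u^2/2$. For $u\ge0$, the function $(2+u)\varphi(u)-u^2=u-2+(2+u)e^{-u}$ vanishes at $0$ and is nondecreasing. The second inequality follows from $K(p,q)\ge\sum_{p>0}p\,\varphi(\ln(p/q))$ and $\ln(p/q)\le\ln(1/\gamma)$. The last follows from $K(p,q)\le\sum(p-q)^2/q$ and $(\sqrt p+\sqrt q)^2\le4$. ∎

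### C.2. Orders of magnitude of a circulation

Graphs are directed and may have loops and multiple edges. We write $f^-$ for the tail of an edge $f$. A *circulation* is a family of positive integers $(N_f)$ such that, at each vertex $v$, the incoming and outgoing sums have a common value $N_v$.

The next lemma says that the proportions $N_f/N_{f^-}$, known up to a constant factor, determine all orders of magnitude up to $O(d)$ bits. Its proof merges clusters along their heaviest edges, as in the classical algorithms for optimal spanning trees.

**Lemma 9.** *Consider a connected graph with $d$ edges, a distinguished edge $f_0$, and numbers $r_f>0$. Over all circulations such that*
$$
N_{f_0}=1\qquad\text{and}\qquad e^{-1}\le\frac{N_f}{r_fN_{f^-}}\le e\quad\text{for every }f,
$$
*the vector $(\sigma(N_f))_f$ takes at most $C^d$ values.*

*Proof.* We may assume that such a circulation exists. The graph then has $k\le d$ vertices. Put $\sigma_v=\sigma(N_v)$. For every edge,
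$$
\tfrac16\,r_f2^{\sigma_{f^-}}\le N_f\le3\,r_f2^{\sigma_{f^-}}. \tag{15}
$$
We reveal information about the circulation in stages and count the possible outcomes. At each stage the vertices are partitioned into clusters, and all differences $\sigma_v-\sigma_{v'}$ within a cluster are known. Initially the clusters are singletons.

Suppose that $j\ge2$ clusters remain. Choose by a fixed rule a cluster $B$ with the smallest number $q$ of entering edges, and a vertex $v\in B$. Connectedness and conservation give $q\ge1$, and minimality gives $q\le d/j$. Reveal an entering edge $f$ with the largest count. This has at most $q$ outcomes.

The total flow $\Phi$ entering $B$ satisfies $N_f\le\Phi\le qN_f$. It equals the total flow leaving $B$. By (15),
$$
\tfrac16\,a2^{\sigma_v}\le\Phi\le3a2^{\sigma_v},\qquad a=\sum_{f'\text{ leaving }B}r_{f'}2^{\sigma_{(f')^-}-\sigma_v},
$$
and the number $a$ is already known. Comparing with (15) for $f$ gives
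$$
\frac1{18}\le\frac a{r_f}\,2^{\sigma_v-\sigma_{f^-}}\le18q.
$$
The integer $\sigma_v-\sigma_{f^-}$ therefore has at most $1+\log_2(324q)\le10q$ possible values. Reveal it, and merge $B$ with the cluster of $f^-$.

When one cluster remains, the total number of outcomes is at most
$$
\prod_{j=2}^k10\Big(\frac dj\Big)^2\le10^k\Big(\frac{d^k}{k!}\Big)^2\le(10e^2)^d.
$$
Since $N_{f_0}=1$, (15) leaves at most five values for $\sigma_{f_0^-}$, which then determines every $\sigma_v$. Finally, (15) leaves at most six values for each $\sigma(N_f)$. ∎

### C.3. Walks of prescribed length

**Lemma 10.** *Consider a graph with $d$ edges and at most $d$ vertices, and weights $R_f\ge0$ such that $\sum_{f^-=v}R_f\le1$ for every vertex $v$. Let $f_0$ be an edge with head $o$. Let $\Gamma$ be the set of walks that start at $o$, take $n$ edges other than $f_0$, and then take $f_0$. The weight $R$ of a walk is the product of its edge weights, and the weight of a set of walks is the sum of their weights. Let $\Gamma_s$ consist of the walks in $\Gamma$ whose edge counts satisfy $(\sigma(N_f))_f=s$. For $\alpha\in(0,1]$,*
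$$
\sum_s\big((n+1)R(\Gamma_s)\big)^\alpha\le(C/\alpha)^d.
$$

*Proof.* We first show that, for any weights satisfying the hypothesis,
$$
(n+1)R(\Gamma)\le d. \tag{16}
$$
This is the argument of [14, Proposition 1.1]. Let $g_t(v)$ be the weight of the walks from $v$ that take $t$ edges other than $f_0$ and then $f_0$. These are disjoint events for a killed Markov chain, so $\sum_tg_t(v)\le1$. Splitting a walk after $n-t$ steps gives $g_n(o)\le\sum_vg_t(v)$ for $0\le t\le n$. Summing over $t$ proves (16).

Now consider a walk in $\Gamma$ of positive weight, and let $N_v$ be its number of departures from $v$. For each edge $f$ that it uses, put
$$
\varrho_f=\frac{N_f}{R_fN_{f^-}},
$$
and let $j_f$ be $\ln\varrho_f$ rounded to an integer towards zero. Put $j_f=0$ for unused edges. The *type* of the walk consists of the set of used edges together with the vector $j$.

On the used edges, the counts form a circulation that satisfies Lemma 9 with $r_f=R_fe^{j_f}$. So walks of a given type meet at most $C^d$ of the sets $\Gamma_s$.

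To bound the weight of a type, define
$$
R'_f=\frac{R_fe^{j_f}}{Z_{f^-}},\qquad Z_v=1+\sum_{f^-=v}R_f(e^{j_f}-1)>0.
$$
These weights also satisfy the hypothesis of the lemma. For a walk $\pi$ of the given type, $\ln Z_v\le Z_v-1$ yields
$$
\ln\frac{R'(\pi)}{R(\pi)}\ge\sum_{f\text{ used}}N_f\Big(j_f-\frac{e^{j_f}-1}{\varrho_f}\Big)\ge\sum_{f\text{ used}}N_f\,\varphi(j_f)\ge\|j\|_1-d.
$$
The second inequality uses $\varrho_f\ge e^{j_f}$ when $j_f>0$ and $\varrho_f\le e^{j_f}$ when $j_f<0$. The third uses $N_f\ge1$ and $\varphi(i)\ge(|i|-1)_+$ for integers $i$.

Applying (16) to $R'$, we see that the walks of this type have total $R$-weight at most $d\,e^{d-\|j\|_1}/(n+1)$. By subadditivity of $u\mapsto u^\alpha$,
$$
\sum_s\big((n+1)R(\Gamma_s)\big)^\alpha\le C^d\,d\,e^d\Big(1+\sum_{i\in\mathbb Z}e^{-\alpha|i|}\Big)^d.
$$
The expression in the last parentheses is at most $4/\alpha$, which proves the lemma. ∎
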